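# A short proof of the limit-direction theorem for reduced random billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant proved that a reduced random billiard trajectory has a limiting direction, and he computed it in type $A$ using ASEP polynomials and multiline queues. We give a self-contained proof that uses neither. The sum of the first $\ell$ coordinates of the direction is the stationary probability of one event in a two-colour chain, and the stationary law of that chain is checked in a four-row table. Defant's correlation formula, previously the input to the theorem, becomes a corollary. We also find the law of the final chamber for a fixed initial direction, answering a question of his, and we give a short proof of his stationary formula for the stoned multispecies ASEP.

## 1. The theorem

### Setting

We follow the conventions of [D]. Let $\Phi\subset V$ be a finite irreducible crystallographic root system, with positive roots $\Phi^+$, simple roots $\alpha_i$ and highest root $\theta$. Its Weyl group $W$ and affine Weyl group $\widetilde W$ act on $V^*$ on the right. The hyperplanes $\langle\gamma,\beta\rangle=h$, for $\beta\in\Phi^+$ and $h\in\mathbb Z$, cut $V^*$ into alcoves. Let $\mathcal C$ be the fundamental chamber and $\mathcal A$ the fundamental alcove. The facet between $\mathcal Ax$ and $\mathcal As_ix$ has *label* $i$.

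Write the action of $x\in\widetilde W$ as
$$\gamma x=\gamma\bar x+\tau(x),\qquad \bar x\in W,\quad \tau(x)\in Q^\vee,$$
where $Q^\vee$ is the coroot lattice. The point $\tau(x)$ is a vertex of $\mathcal Ax$.

Fix $p\in(0,1)$ and a point $z_0$ in the interior of $\mathcal A$. Fix a nonzero $\eta\in Q^\vee$ such that the ray from $z_0$ in direction $\eta$ meets the hyperplanes one at a time. The labels $i_0,i_1,\dots$ of the facets it crosses form a periodic sequence. Let $N$ be its period.

Let $\xi_0,\xi_1,\dots$ be independent Bernoulli($p$) variables. The *reduced random billiard trajectory* starts at $u_0=1$. It moves to $u_{M+1}=s_{i_M}u_M$ if $\xi_M=1$ and the wall of $\mathcal Au_M$ labelled $i_M$ does not separate $\mathcal Au_M$ from $\mathcal A$. Otherwise the beam reflects, and $u_{M+1}=u_M$. The *affine Grassmannian* trajectory $(v_M)$ follows the same rule, but is also forbidden to leave $\mathcal C$.

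By Lemma 2 below, $X_M=(\bar v_M,\,M\bmod N)$ is an irreducible Markov chain. We call its second coordinate the *phase*. Let $\zeta=\zeta_\eta$ be its stationary distribution, and put
$$\psi=\psi_\eta=\sum_{(w,k):\ i_k=0,\ w^{-1}\theta\in\Phi^+}\zeta(w,k)\,\theta^\vee w .$$

**Theorem 1** (Defant [D, Theorems 1.3 and 1.8], here with exact constants).

**(a)** *The vector $\psi$ lies in the interior of $\mathcal C$. Almost surely, $\mathcal Au_M$ eventually stays in one chamber $\mathcal Cw_*$, and*
$$\tau(v_M)/M\to p\,\psi,\qquad \tau(u_M)/M\to p\,\psi w_* .$$
*In particular, the two trajectories have limiting directions $\psi$ and $\psi w_*$.*

**(b)** *In type $A_{n-1}$, with $\eta=\delta:=(1,\dots,1,1-n)$,*
$$\psi_1+\dots+\psi_\ell=\frac{\ell(n-\ell)}{n(n-1)(n-\ell p)}\qquad(1\le \ell\le n).\tag{1}$$
*Equivalently, $\psi=\frac{1-p}{n-1}\sum_{i<j}c_{ij}(e_i-e_j)$, where*
$$c_{ij}=\frac{(j-i)\,(2n-(i+j-1)p)}{(n-ip)(n-(i-1)p)(n-jp)(n-(j-1)p)} .$$

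Part (b) is also the result from which [D] reads off the limit shapes of random $n$-cores.

### Previous proofs

Lam [L] proved the analogue of (a) for the walk with independent uniform labels, and he conjectured its direction in type $A$. Ayyer and Linusson [AL] proved the conjecture by computing two-point correlations of the multispecies TASEP. They project to three species, count the multiline queues of Ferrari and Martin [FM] with the hook-content formula, and apply inclusion–exclusion.

Defant's proof of (b) has four stages:

1. Express $\zeta$ through ASEP polynomials, using stoned exclusion processes.
2. Expand these polynomials by the multiline-queue formula of [CMW].
3. Import the three-species count of [AL].
4. Recover the correlations by inclusion–exclusion.

Related work also goes through correlations. The paper [AALP] treats Lam's walk in types $B$, $C$ and $D$ by computing sums of correlations in lumped chains. Bufetov and Pahuja [BP] recently treated the partially asymmetric walk, taking its velocities from the multiline-queue computation in [P]. I know of no earlier proof of (b) other than Defant's.

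### What is new

The main contribution is the proof of (b) in Section 3. It replaces all four stages by one observation: each partial sum of $\psi$ sees only two colours.

Merging species into colours is a standard device, and simple stationary states for one-species exclusion with sequential update are classical [RSSS]. The weight we use is also the two-colour case of [D, Corollary 4.3]. We verify it directly.

For (a) we use Lam's ergodic argument, as Defant does. We give it in full, including irreducibility, which [D] assumes, and the regularity of $\psi$. The whole proof of Theorem 1 uses only elementary alcove geometry and the ergodic theorem for finite Markov chains.

Sections 5 and 6 are not needed for Theorem 1. Section 5 deduces the correlation formula and a stronger form of [D, Theorem 1.4]. Section 6 proves the stationary formula [D, Theorem 4.2], with two small corrections to its statement. We do not treat the inhomogeneous and open-boundary variants in [D].

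## 2. The finite chain

Put $\nu_0=\theta$ and $\nu_i=-\alpha_i$ for $i\ne0$. These roots are the outward normals of $\mathcal A$. Hence the facet of $\mathcal Ax$ labelled $i$ has outward normal $\bar x^{-1}\nu_i$.

**Lemma 2** (compare [L, Propositions 1 and 2]). *We have $v_{M+1}=s_{i_M}v_M$ if and only if $\xi_M=1$ and $\bar v_M^{-1}\nu_{i_M}\in\Phi^+$. Thus $(X_M)$ is a Markov chain, and this chain is irreducible.*

*Proof.* Let the wall in question be $\langle\gamma,\beta\rangle=h$, with $\beta\in\Phi^+$. It meets $\mathcal C$, so $h\ge0$.

If $\mathcal Av_M$ lies below the wall, then $h\geq1$. So $\mathcal A$ also lies below it, and crossing does not leave $\mathcal C$. If $\mathcal Av_M$ lies above the wall, then either $h=0$ and crossing leaves $\mathcal C$, or $h\ge1$ and the wall separates $\mathcal Av_M$ from $\mathcal A$. So crossing is permitted exactly when the outward normal is the positive root $\beta$.

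Every label occurs in each period, since otherwise all alcoves along the ray would share a vertex. With positive probability the chain can therefore wait, without changing $\bar v_M$, for any desired label or phase.

Given $w,w'\in W$, choose $y\in Q^\vee$ so deep in $\mathcal C$ that every positive root is larger on $\mathcal Aw'+y$ than on $\mathcal Aw$. A generic segment from $\mathcal Aw$ to $\mathcal Aw'+y$ leaves each alcove through a facet with positive outward normal. This gives a sequence of permitted moves from $w$ to $w'$. ∎

## 3. Proof of Theorem 1(b)

**The chain.** Encode $w\in\mathfrak S_n$ by the word $\mu=(w^{-1}(1),\dots,w^{-1}(n))$, with positions read modulo $n$. Crossing the facet labelled $k$ swaps $\mu_k$ and $\mu_{k+1}$. The outward normal of that facet is $e_{\mu_{k+1}}-e_{\mu_k}$.

This normal pairs positively with $\delta$ only when $\mu_k=n$. So the straight ray always exits through the facet labelled by the position of the entry $n$. That position starts at $n\equiv0$ and advances by one at each crossing. Hence $i_M=M\bmod n$ and $N=n$.

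By Lemma 2, the chain is as follows. *At phase $k$, if $\mu_k>\mu_{k+1}$, swap these two entries with probability $p$. Then pass to phase $k+1$.* The definition of $\psi$ becomes
$$\psi=\sum_{\mu:\ \mu_1<\mu_n}\zeta(\mu,0)\,(e_{\mu_1}-e_{\mu_n}).$$

**Two colours.** Both sides of (1) vanish for $\ell=n$, so fix $\ell<n$. Colour the entries $1,\dots,\ell$ black ($\bullet$) and the others white ($\circ$). For $\mu_1<\mu_n$, the first $\ell$ coordinates of $e_{\mu_1}-e_{\mu_n}$ sum to $1$ if $\mu_1\le\ell<\mu_n$, and to $0$ otherwise. Therefore
$$\psi_1+\dots+\psi_\ell=\zeta\{\text{phase }0,\ \text{site }n\text{ white},\ \text{site }1\text{ black}\}.\tag{2}$$

The colours and the phase form a Markov chain on their own. At phase $k$, a pattern $\circ\bullet$ on sites $(k,k+1)$ becomes $\bullet\circ$ with probability $p$, and no other colour change occurs. This chain is irreducible, being an image of $(X_M)$.

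At phase $k$, give a colouring weight $1-p$ if site $k$ is black, and weight $1$ otherwise. Fix the colours outside sites $k,k+1$ and take one step:

| sites $(k,k+1)$ | weight before | weight after |
|:-:|:-:|:-:|
| $\bullet\,\bullet$ | $1-p$ | $1-p$ |
| $\circ\,\bullet$ | $1$ | $1-p$ |
| $\bullet\,\circ$ | $1-p$ | $(1-p)+p=1$ |
| $\circ\,\circ$ | $1$ | $1$ |

The new weight is $1-p$ if site $k+1$ is black and $1$ otherwise. This is the weight prescribed at phase $k+1$, so the weights are stationary.

A given site is black in a fraction $\ell/n$ of the colourings. The total weight over the $n$ phases is therefore $\binom n\ell(n-\ell p)$. The event in (2) consists of $\binom{n-2}{\ell-1}$ states, each of weight $1$. Hence
$$\psi_1+\dots+\psi_\ell=\frac{\binom{n-2}{\ell-1}}{\binom n\ell(n-\ell p)}=\frac{\ell(n-\ell)}{n(n-1)(n-\ell p)} .$$
This proves (1), which determines $\psi$.

**Comparison with Defant's expression.** Put $d_j=n-jp$ and $a_j=1/(d_jd_{j-1})$. Since
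$$d_id_{i-1}-d_jd_{j-1}=p\,(j-i)(2n-(i+j-1)p),$$
we have $c_{ij}=(a_j-a_i)/p$. Since $pa_j=1/d_j-1/d_{j-1}$, we also have $A_\ell:=a_1+\dots+a_\ell=\ell/(nd_\ell)$. So the first $\ell$ coordinates of $\sum_{i<j}c_{ij}(e_i-e_j)$ sum to
$$\sum_{i\le\ell<j}\frac{a_j-a_i}{p}=\frac{\ell A_n-nA_\ell}{p}=\frac{\ell}{p}\Big(\frac1{d_n}-\frac1{d_\ell}\Big)=\frac{\ell(n-\ell)}{n(1-p)(n-\ell p)} .$$
Multiplying by $(1-p)/(n-1)$ gives the right side of (1). ∎

**Remark.** The same argument proves Lam's conjecture. In his chain the bond is chosen uniformly at random. The two-colour stationary law is then uniform, because a cyclic word has as many patterns $\circ\bullet$ as $\bullet\circ$. The partial sums are $\ell(n-\ell)/(n(n-1))$, so the direction is $(n-1,n-3,\dots,1-n)$.

## 4. Proof of Theorem 1(a)

The pairs $(X_M,\xi_M)$ form a finite irreducible chain with stationary law $\zeta\otimes\mathrm{Bernoulli}(p)$. By the ergodic theorem, for every function $g$, almost surely
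$$\frac1M\sum_{m<M}\xi_m\,g(X_m)\longrightarrow p\sum_{w,k}\zeta(w,k)\,g(w,k).\tag{3}$$

**Velocity.** The reflection $s_0$ sends the origin to $\theta^\vee$, and every other $s_i$ fixes it. So $\tau(s_0x)=\tau(x)+\theta^\vee\bar x$, while $\tau(s_ix)=\tau(x)$ for $i\neq0$. By Lemma 2,
$$\tau(v_{m+1})-\tau(v_m)=\xi_m\,\mathbf 1\{i_m=0,\ \bar v_m^{-1}\theta\in\Phi^+\}\;\theta^\vee\bar v_m .$$
Now (3) gives $\tau(v_M)/M\to p\psi$.

**Regularity.** Fix $\beta\in\Phi^+$. The trajectory $(v_M)$ crosses the hyperplanes $\langle\gamma,\beta\rangle\in\mathbb Z$ only upwards. So the number of these crossings up to time $M$ is $\langle\tau(v_M),\beta\rangle+O(1)$. Counting the same crossings with Lemma 2 and (3) gives
$$\langle\psi,\beta\rangle=\zeta\{(w,k):w^{-1}\nu_{i_k}=\beta\}.\tag{4}$$
The set on the right is nonempty, because every label occurs and $-\beta$ is $W$-conjugate to a simple root. Irreducibility makes $\zeta$ positive everywhere. Thus $\langle\psi,\beta\rangle>0$, and $\psi$ is interior to $\mathcal C$.

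**The unrestricted trajectory.** Drive $(u_M)$ and $(v_M)$ by the same variables $\xi_M$. We show by induction that $u_M=v_Mw_M$ with $w_M\in W$. Let $H$ be the wall of $\mathcal Av_M$ labelled $i_M$. The corresponding wall of $\mathcal Au_M$ is $Hw_M$.

- If $0\notin H$, crossing $H$ does not leave $\mathcal C$. For such walls, separating an alcove from $\mathcal A$ means separating it from $0$, which is a $W$-invariant condition. So both trajectories move or neither does, and $w_{M+1}=w_M$.
- If $0\in H$, then $v_M$ stays. Meanwhile $u_M$ either stays or is multiplied on the right by the reflection in $Hw_M$, which lies in $W$.

Thus $w_M$ changes only when $(u_M)$ crosses a hyperplane through the origin. There are finitely many of these, and each is crossed at most once. So $w_M$ is eventually a constant $w_*$. From then on $\mathcal Au_M\subset\mathcal Cw_*$ and $\tau(u_M)=\tau(v_M)w_*$. ∎

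This completes the proof of Theorem 1.

## 5. Two consequences

**Corollary 3** ([D, Proposition 5.1]). *In the setting of Theorem 1(b), for $i<j$,*
$$\zeta(\mu_n=j,\ \mu_1=i\mid\text{phase }0)=\psi_i-\psi_j=\frac{n(1-p)}{n-1}\,c_{ij}.$$

*Proof.* Take $\beta=e_i-e_j$ in (4). The event on the right is $\{(\mu,k):\mu_k=j,\ \mu_{k+1}=i\}$. By rotational symmetry, the $n$ phases contribute equally. This gives the first equality. The second follows from $\psi_i=\frac{1-p}{n-1}\sum_{h=1}^n(a_h-a_i)/p$. ∎

Let $w_\circ$ be the longest element of $W$. Defant found the law of $w_*$ when the initial direction is $\pm\eta$ with a uniformly random sign [D, Theorem 1.4]. He asked for the law when the sign is fixed [D, §8.2]. Lam's inversion argument answers this, and averaging over the sign recovers Defant's theorem.

**Corollary 4.** *For the trajectory with initial direction $\eta$,*
$$\mathbb P(w_*=w)=N\,\zeta_{-\eta}(w^{-1}w_\circ,\,0).$$

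*Proof.* Use primes for the trajectories with direction $-\eta$, and let $M\to\infty$ through multiples of $N$. The labels along the whole line $z_0+\mathbb R\eta$ are periodic. So the first $M$ labels for $-\eta$ are the first $M$ labels for $\eta$ in reverse order.

By definition, $u_M$ is the Demazure product of the subword selected by the variables $\xi_m$. Reversing a word inverts its Demazure product, since $T_x\mapsto T_{x^{-1}}$ is an anti-automorphism of the $0$-Hecke algebra [L, §4.1]. Hence $u_M$ has the law of $(u'_M)^{-1}$.

Since $u'_M\in v'_MW$ and $W$ fixes the origin,
$$\tau\big((u'_M)^{-1}\big)=\tau\big((v'_M)^{-1}\big)=-\tau(v'_M)\,(\bar v'_M)^{-1}.$$
By Theorem 1(a) and the identity $-\mathcal C=\mathcal Cw_\circ$, this point is eventually interior to $\mathcal Cw_\circ(\bar v'_M)^{-1}$. Likewise, $\tau(u_M)$ is eventually interior to $\mathcal Cw_*$. Therefore
$$\mathbb P(w_*=w)=\lim_M\mathbb P(\bar v'_M=w^{-1}w_\circ).$$
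Observed at multiples of $N$, the chain $\bar v'_M$ is irreducible and has positive holding probabilities. It therefore converges to its stationary law $N\zeta_{-\eta}(\cdot,0)$. ∎

## 6. The stoned multispecies ASEP

Defant's stationary formula is no longer needed for Theorem 1, but it is of independent interest. The mechanism below, that the exchange equations imply stationarity, is his. We shorten the argument by following the conditional law of the particles forward in time.

### Definitions

Fix $t\in[0,1)$ and nonnegative integers $\lambda_1\le\dots\le\lambda_n$. Let $S_\lambda$ be the set of rearrangements of $\lambda$. In this section $s_i$ swaps entries, or variables, $i$ and $i+1$ modulo $n$. Put
$$r(a,b)=\frac{a-b}{ta-b}.$$

The ASEP polynomials $F_\mu(x;t)$, for $\mu\in S_\lambda$, are homogeneous of a common degree [CdGW, CMW]. In the indexing of [D], their defining exchange equations include
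$$F_{s_i\mu}=tF_\mu+\frac{s_iF_\mu-F_\mu}{r(x_i,x_{i+1})}\quad(\mu_i<\mu_{i+1}),\qquad s_iF_\mu=F_\mu\quad(\mu_i=\mu_{i+1}).\tag{5}$$
They are nonzero and have nonnegative coefficients [CMW]. We use this only to normalise them into probabilities. Let $F$ be the row vector $(F_\mu)$, and let $P=\sum_\mu F_\mu$.

Let $L_i$ be the Markov generator on $S_\lambda$ that swaps $\mu_i,\mu_{i+1}$ at rate $1$ if $\mu_i>\mu_{i+1}$, and at rate $t$ if $\mu_i<\mu_{i+1}$.

There are $n$ stones. Stone $j$ has a density $\varrho_j$ and a nonzero real parameter $\chi_j$. The densities take exactly the values $1,\dots,m$, where $m\ge2$. Assume that the numbers $r(\chi_j,\chi_{j'})$ with $\varrho_j<\varrho_{j'}$ lie in $[0,1)$ and are not all zero. For such pairs,
$$\chi_j/\chi_{j'}=(1-r)/(1-rt)\in(0,1].$$
So all the $\chi_j$ have the same sign, and by homogeneity we may take them positive.

A permutation $\sigma$ puts stone $j$ on site $\sigma(j)$. Let $\Omega$ be the set of those $\sigma$ that preserve the cyclic order of the stones of each density. Write $\sigma\chi$ and $\sigma\varrho$ for the parameters and densities listed by site.

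The *stoned multispecies ASEP* is the following chain on $S_\lambda\times\Omega$. Choose a bond $i\in\mathbb Z/n\mathbb Z$ uniformly, and let $j,j'$ be the stones on sites $i,i+1$. If $\varrho_j<\varrho_{j'}$, swap these stones and update $\mu$ by the stochastic matrix $I+r(\chi_j,\chi_{j'})L_i$. Otherwise do nothing. The stones form a Markov chain on their own.

**Theorem 5** ([D, Theorem 4.2]). *The stationary distributions of this chain are exactly*
$$\pi(\mu,\sigma)=\omega(\sigma)\,\frac{F_\mu(\sigma\chi;t)}{P(\chi;t)},$$
*where $\omega$ is a stationary distribution of the stones. One such $\omega$ is proportional to $F_{m+1-\sigma\varrho}(1,\dots,1;0)$, with the subtraction taken entrywise.*

*Proof.* We first show that
$$F(s_ix)=F(x)\,\big(I+r(x_i,x_{i+1})L_i\big).\tag{6}$$
In components with $\mu_i=\mu_{i+1}$, this is (5). For $\mu_i<\mu_{i+1}$, put $f=F_\mu$, $g=F_{s_i\mu}$ and $r=r(x_i,x_{i+1})$. Then (5) says that $s_if=f+r(g-tf)$. It also gives
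$$f+g=\frac{(1-s_i)\big((x_i-tx_{i+1})f\big)}{x_i-x_{i+1}},$$
which is $s_i$-invariant. Hence $s_ig=g-r(g-tf)$. This proves (6), and shows that $P$ is symmetric.

Suppose that, given $\sigma$, the particles have law $F(\sigma\chi)/P(\chi)$. By (6), this remains true after a step, whichever bond is chosen. So $\pi$ is stationary whenever $\omega$ is.

*The formula for $\omega$.* Set $t=0$ in (6) and differentiate in $x_i$ at $\mathbf 1=(1,\dots,1)$. This gives $F(\mathbf 1)L_i=(\partial_i-\partial_{i+1})F(\mathbf 1)$, which sums to zero over $i$. So $F(\mathbf 1;0)$ is stationary for the chain that swaps descents at a uniform bond. The word $m+1-\sigma\varrho$ follows that chain. Moves into and out of $\sigma$ correspond, bond by bond, to moves into and out of this word, so the balance equations agree.

*There are no other stationary distributions.* It suffices to show that $S_\lambda\times\Omega'$ is irreducible for each closed communicating class $\Omega'$ of the stones. Call a stone swap *active* if the two parameters differ, that is, if $r>0$.

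Some stone swap is always available, so almost surely some bond is used infinitely often. A swap at bond $i-1$ lowers the density at site $i$, and only a swap at bond $i$ raises it. Hence every bond is used infinitely often. Since $\chi$ is not constant, there are then infinitely many active swaps. The same argument, with $\chi$ in place of density, shows that they occur at every bond.

All $r$ are less than $1$, so the particles can stand still while the stones move. They can therefore perform any sequence of swaps of cyclic descents, after which the stones can move to any state of $\Omega'$. Such swaps connect $S_\lambda$, by Lemma 2 in type $A$ with each entry $j$ replaced by $\lambda_j$. ∎

### Comparison with the statement in [D]

Theorem 5 makes two corrections.

1. The stone factor is printed in [D] with index $\sigma\varrho$. The reversal is needed because stones swap at ascents. For $n=m=3$, the density words $123$ and $321$ have stationary ratio $1:2$, whereas $F_{123}(\mathbf 1;0):F_{321}(\mathbf 1;0)=2:1$. For $m=2$ there is no difference.
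2. The stone chain need not be irreducible. With densities $(1,1,2,2)$, a swap across sites $4,1$ reverses the left-to-right order of both equal-density pairs, and every other swap reverses neither. So the product of the two orientations is conserved. By Theorem 5, $\pi$ is unique exactly when $\omega$ is.

Finally, take $t=0$ and $\lambda=(1,\dots,n)$, so that $r(a,b)=1-a/b$. Applying (6) once around the ring shows that $F(x)/P(x)$ equals $n\zeta_\delta(\cdot,0)$ at $x=(1,\dots,1,1-p)$. Going around in the other direction shows that it equals $n\zeta_{-\delta}(\cdot,0)$ at $x=(1,\dots,1,(1-p)^{-1})$. Substituting into Corollary 4 and averaging over $\pm\delta$ gives [D, Theorem 1.9].

## References

- **[AALP]** E. Aas, A. Ayyer, S. Linusson and S. Potka, *Limiting directions for random walks in classical affine Weyl groups*, Int. Math. Res. Not. (2023), no. 4, 3092–3137.
- **[AL]** A. Ayyer and S. Linusson, *Correlations in the multispecies TASEP and a conjecture by Lam*, Trans. Amer. Math. Soc. 369 (2017), 1097–1125.
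- **[BP]** A. Bufetov and N. Pahuja, *Periodic ASEP and random walks on affine Hecke algebra*, arXiv:2609.10358.
- **[CdGW]** L. Cantini, J. de Gier and M. Wheeler, *Matrix product formula for Macdonald polynomials*, J. Phys. A 48 (2015), 384001.
- **[CMW]** S. Corteel, O. Mandelshtam and L. Williams, *From multiline queues to Macdonald polynomials via the exclusion process*, Amer. J. Math. 144 (2022), 395–436.
- **[D]** C. Defant, *Random combinatorial billiards and stoned exclusion processes*, arXiv:2406.07858.
- **[FM]** P. A. Ferrari and J. B. Martin, *Stationary distributions of multi-type totally asymmetric exclusion processes*, Ann. Probab. 35 (2007), 807–832.
- **[L]** T. Lam, *The shape of a random affine Weyl group element and random core partitions*, Ann. Probab. 43 (2015), 1643–1662.
- **[P]** N. Pahuja, *Correlations in the multispecies PASEP on a ring*, arXiv:2304.13696.
- **[RSSS]** N. Rajewsky, L. Santen, A. Schadschneider and M. Schreckenberg, *The asymmetric exclusion process: comparison of update procedures*, J. Stat. Phys. 92 (1998), 151–194.
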